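\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[a4paper,margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Gauss--Kuzmin statistics of prime multiples of quadratic irrationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

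\keywords{continued fractions, closed geodesics, sparse equidistribution, large sieve, ring class characters}
\subjclass[2020]{Primary 11K50, Secondary 11F67, 11N35, 37A44}

\begin{abstract}
Let $x$ be a real quadratic irrational. We prove that the period of the continued fraction of $px$ approaches Gauss--Kuzmin statistics along a set of primes $p$ of positive lower density. The result is unconditional and holds in every real quadratic field. Aka had obtained an infinite set of primes, with at most two fields excepted. More generally, for almost all primes $p$, every closed geodesic of discriminant $p^2d$ and length at least $p^{2/3+\delta}$ equidistributes on the modular surface. The proof bounds a fourth moment of toric periods by means of Waldspurger's formula and Young's large sieve for rationals. The exponent $2/3$ is just small enough for Fouvry's theorem on shifted primes to apply.
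\end{abstract}

\maketitle

\section{Introduction}

In their work on continued fractions in a fixed quadratic field, Aka and Shapira~\cite{AS} studied how the period of a real quadratic irrational $x$ changes when $x$ is multiplied by a large integer. For a word $w=(w_1,\ldots,w_k)$ of positive integers, let $D(x,w)$ be the frequency of $w$ in the period of $x$, read cyclically, and put
\[
c_w\coloneqq\frac1{\log2}\int_{I_w}\frac{\dd u}{1+u},\qquad I_w\coloneqq\{u\in(0,1):u=[0;w_1,\ldots,w_k,\ldots]\}.
\]
The number $c_w$ is the frequency of $w$ in almost every real number. Aka and Shapira proved that $D(nx,w)\to c_w$ as $n\to\infty$ through the integers composed of a fixed finite set of primes.

Aka~\cite{Aka} then considered the multiples $px$ by primes. Assuming the generalized Riemann hypothesis, he proved that $D(px,w)\to c_w$ along a set of primes of density one. Without it, he obtained convergence along an infinite set of primes, provided that $x$ lies outside at most two exceptional fields. Three unconditional questions remain.
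\begin{enumerate}
\item[(i)] Is there such an infinite set of primes in every real quadratic field?
\item[(ii)] Can the set be taken to have positive density?
\item[(iii)] Can it be taken to have density one?
\end{enumerate}
We answer (i) and (ii) affirmatively. All densities are relative to the set of primes.

\begin{theorem}\label{thm:main1}
For every real quadratic field $K$ there is a set $S_K$ of primes, of positive lower density, such that
\[
\lim_{\substack{p\to\infty\\ p\in S_K}}D(px,w)=c_w
\]
for every $x\in K\setminus\Q$ and every word $w$.
\end{theorem}

The period of $px$ codes a closed geodesic of discriminant $p^2d$, where $d$ is the discriminant of $x$ and $p$ is large. The closed geodesics of this discriminant have total length $\asymp p$, and their union equidistributes, as in Duke's theorem~\cite{Duke}. The length of a single one is proportional to the order of a fixed unit in a cyclic group of order $p\pm1$, and it is not known that this order is usually close to $p$. We therefore need equidistribution for a sparse part of the union. Let $m_X$ be the Haar probability measure on $X\coloneqq\PSL_2(\Z)\backslash\PSL_2(\R)$, and let $\mu_C$ be the normalized length measure on a closed geodesic $C\subset X$.

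\begin{theorem}\label{thm:main2}
There is a set $E$ of primes, of density zero, with the following property. Fix a nonsquare discriminant $d>0$ and $\delta>0$. For $p$ in an infinite set of primes disjoint from $E$, let $C_p$ be a closed geodesic of discriminant $p^2d$ and length at least $p^{2/3+\delta}$. Then $\mu_{C_p}\to m_X$ weakly as $p\to\infty$.
\end{theorem}

Sparse equidistribution of this kind was studied by Harcos--Michel~\cite{HM} and Venkatesh~\cite{Ven}; see also the conjectures in Michel--Venkatesh~\cite{MV}. The usual approach, which underlies Aka's results, goes through subconvexity for individual $L$-functions. Here that approach needs length at least $p^{7/8+\delta}$ with a bound of Burgess strength, and $p^{5/6+\delta}$ with one of Weyl strength. The Lindel\"of hypothesis would give $p^{1/2+\delta}$. Averaging over $p$ brings us to $2/3$. This matters because the order of a unit can be shown to exceed $p^{0.667}$ for a positive proportion of primes, using the work of Fouvry~\cite{Fou} and Baker--Harman~\cite{BH}.

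We do not settle (iii). By Theorem~\ref{thm:main2}, it would follow if the order exceeded $p^{2/3+\delta}$ for almost all $p$. We can, however, come close to density one in most fields.

\begin{theorem}\label{thm:main3}
The sets $S_K$ can be chosen so that, for every $\kappa>0$, all but finitely many of them have upper density at least $1-\kappa$.
\end{theorem}

Other invariants of the geodesic converge along the same primes. Let $\ell(x)$ be the length of the closed geodesic attached to $x$, and let $n(x)$ be the least even period of its continued fraction. Following Kaneko~\cite{Kan}, let $\val(x)$ be the mean of the modular $j$-function over that geodesic.

\begin{corollary}\label{cor:main}
For every $x\in K\setminus\Q$, as $p\to\infty$ in $S_K$,
\[
\frac{\ell(px)}{n(px)}\longrightarrow\frac{\pi^2}{6\log2},\qquad \val(px)\longrightarrow720.
\]
\end{corollary}

Section~\ref{sec:model} describes the geodesics by sublattices of index $p$ and expands their measures in characters. Section~\ref{sec:moment} bounds the fourth moment of the resulting periods. Section~\ref{sec:proof} deduces Theorems~\ref{thm:main2} and~\ref{thm:main1} and Corollary~\ref{cor:main}, and Section~\ref{sec:density} proves Theorem~\ref{thm:main3}. We need Fouvry's theorem for primes that split in $K$, and Appendix~\ref{sec:app} derives this version from the published sieve bounds.

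\section{A lattice model for closed geodesics of prime conductor}\label{sec:model}

In this section we reduce the problem to an estimate for character sums over a finite cyclic group. We identify $X$ with the space of lattices in $\R^2$ up to homothety. The geodesic flow is $z\mapsto za_t$, where $a_t=\operatorname{diag}(e^{t/2},e^{-t/2})$.

Let $K$ have discriminant $\Delta$, ring of integers $\calO$ and conjugation $\xi\mapsto\xi'$. We embed $K$ in $\R^2$ by $\xi\mapsto(\xi,\xi')$ and write $|\xi|$ for the Euclidean length. For a lattice $\Lambda\subset K$, let $\calO_\Lambda$ be its ring of multipliers, and let $\eta_\Lambda>1$ generate the totally positive units of $\calO_\Lambda$. The orbit of $\Lambda$ is a closed geodesic of length $\ell_\Lambda\coloneqq2\log\eta_\Lambda$, and its discriminant is that of $\calO_\Lambda$. Every closed geodesic arises in this way. We write $C_x$ for the orbit of $\Z+\Z x$.

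\subsection{The Gauss map as a cross-section}

We recall the classical coding; see Series~\cite{Ser} and Einsiedler--Ward~\cite[Chapter~9]{EW}. Put $\Sigma\coloneqq((0,1)\setminus\Q)^2\times\Z/2\Z$, and define
\[
\sigma(u,v,e)\coloneqq\Bigl(\frac1u-a,\ \frac1{a+v},\ e+1\Bigr),\quad a=\lfloor1/u\rfloor,
\qquad
\dd m_\Sigma\coloneqq\frac{\dd u\,\dd v}{2\log2\,(1+uv)^2}.
\]
Let $\iota(u,v,e)\in X$ be the lattice with basis $((-1)^eu,1)$ and $(-(-1)^e,v)$. Then $\iota(\Sigma)$ is a cross-section of the flow with return map $\sigma$. In the coordinates $\iota(\omega)a_t$ we have $\dd m_X=\bar r^{-1}\dd m_\Sigma\,\dd t$, where $\bar r=\pi^2/(6\log2)$. The geodesic $C_x$ meets the section in a single $\sigma$-orbit $O_x$ with $n(x)$ elements. Their first coordinates are the purely periodic tails of the continued fraction of $x$.

A \emph{cylinder} is a subset of $\Sigma$ defined by conditions prescribing finitely many initial digits of $u$ and $v$, and possibly $e$.

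\begin{lemma}\label{lem:section}
Suppose that $\mu_{C_{x_k}}\to m_X$. Then, for every cylinder $U$,
\begin{equation}\label{eq:cylinder}
\frac{\#(O_{x_k}\cap U)}{\ell(x_k)}\longrightarrow\frac{m_\Sigma(U)}{\bar r}.
\end{equation}
In particular, $\ell(x_k)/n(x_k)\to\bar r$, and $D(x_k,w)\to c_w$ for every word $w$.
\end{lemma}

\begin{proof}
Let $U^\circ$ be the union of open rectangles whose irrational points form $U$. Let $g(z)$ be the number of $(\omega,t)\in U^\circ\times[0,1)$ with $\iota(\omega)a_t=z$. The map $(\omega,t)\mapsto\iota(\omega)a_t$ is a local diffeomorphism near the compact set $[0,1]^2\times\Z/2\Z\times[0,1]$. Hence $g$ is bounded and continuous $m_X$-almost everywhere, so that $\mu_{C_{x_k}}(g)\to m_X(g)$. This is \eqref{eq:cylinder}. For the last two assertions, take $U=\Sigma$ and $U=\{u\in I_w\}$.
\end{proof}

\subsection{Sublattices of prime index}

Fix $\Lambda\subset K$. Choose a positive multiple $c$ of $\Delta$ such that $c\calO\subset\calO_\Lambda$ and $\Lambda\otimes\Z_v=\calO\otimes\Z_v$ for all primes $v\nmid c$. For a prime $p\nmid c$ we have $\Lambda/p\Lambda=\calO/p\calO$, and
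\[
G_p\coloneqq(\calO/p\calO)^\times/\F_p^\times
\]
is cyclic of order $p-(\frac\Delta p)$. We regard $G_p$ as a subset of the projective line of $\Lambda/p\Lambda$. For a character $\chi$ of $G_p$, we put $\chi(\xi)=0$ when $\xi$ is not invertible modulo $p$.

For $h\in G_p$, let $\Lambda_h\subset\Lambda$ be the preimage of the line $h$. These are the sublattices of index $p$ that are not stable under $\calO_\Lambda$. Since $\eta_\Lambda\Lambda_h=\Lambda_{\eta_\Lambda h}$, the orbit $C_h$ of $\Lambda_h$ has length $t\ell_\Lambda$, where $t$ is the order of $\eta_\Lambda$ in $G_p$. If $\Lambda=\Z+\Z x$, then $\Lambda_1=\Z+\Z px$.

Let $\calO_d$ be the order of discriminant $d$. A lattice $\Lambda'$ of discriminant $p^2d$ has index $p$ in $\calO_d\Lambda'$. Therefore, for large $p$, every closed geodesic of discriminant $p^2d$ is some $C_h$, with $\Lambda$ in a fixed finite set of representatives of the narrow class group of $\calO_d$.

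For a bounded continuous function $f$ on $X$, define the \emph{twisted period}
\[
P_f(\chi)\coloneqq\frac1{\#G_p}\sum_{h\in G_p}\frac{\chi(h)}{\ell_\Lambda}\int_0^{\ell_\Lambda}f(\Lambda_ha_s)\,\dd s.
\]

\begin{lemma}\label{lem:expansion}
For every $h\in G_p$,
\[
\mu_{C_h}(f)=\sum_{\chi(\eta_\Lambda)=1}\overline{\chi(h)}\,P_f(\chi),
\]
and the sum has $\#G_p/t$ terms. Moreover, $P_f(1)\to m_X(f)$ as $p\to\infty$.
\end{lemma}

\begin{proof}
The number $\mu_{C_h}(f)$ is the mean of $h_1\mapsto\ell_\Lambda^{-1}\int_0^{\ell_\Lambda}f(\Lambda_{h_1}a_s)\,\dd s$ over the coset $h\langle\eta_\Lambda\rangle$. The formula is thus Fourier inversion on $G_p$. The lattices $\Lambda_ha_s$ are all but at most two of the $p+1$ Hecke neighbours of $\Lambda a_s$. For each $s$ these neighbours equidistribute~\cite{COU}, and dominated convergence gives the limit of $P_f(1)$.
\end{proof}

\subsection{Test functions}

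We use two kinds of test function. An \emph{incomplete Eisenstein series} is a function
\[
f(z)=\sum_{v\in z\text{ primitive}}\phi(v),\qquad\phi\in C_c^\infty(\R^2\setminus\{0\}),
\]
where $z$ is scaled to have covolume one. It has compact support. By a \emph{cusp form} we mean an $\mathrm{SO}(2)$-finite vector, fixed by $\PGL_2(\widehat\Z)$, in an irreducible cuspidal automorphic representation $\pi$ of $\PGL_2(\A)$. It defines a rapidly decreasing function on $X$.

\begin{lemma}\label{lem:test}
There is a countable family $\calF$ of such functions whose span is dense in $C_0(X)$.
\end{lemma}

\begin{proof}
Suppose that a finite measure $\nu$ annihilates all these functions. Convolve it with a smooth, compactly supported function that is $\mathrm{SO}(2)$-finite on both sides. The result has uniformly moderate growth. It is orthogonal to the incomplete Eisenstein series, so it is cuspidal and rapidly decreasing. It is also orthogonal to the cusp forms, so it is zero. Hence $\nu=0$. The lemma follows from the Hahn--Banach theorem and the separability of $C_0(X)$.
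\end{proof}

\section{The fourth moment of the twisted periods}\label{sec:moment}

Throughout this section $N$ is large and $\varepsilon>0$ is arbitrarily small, not necessarily the same at each occurrence. Implied constants may depend on $\Lambda$, $f$ and $\varepsilon$. For a function $\Psi$ of pairs $(p,\chi)$, put
\[
\|\Psi\|_k\coloneqq\Bigl(\sum_{N<p\le2N}\ \sum_{1\ne\chi\in\widehat G_p}|\Psi(p,\chi)|^k\Bigr)^{1/k}.
\]

\begin{theorem}[Young~\cite{You}]\label{thm:young}
For $Q,Z\ge1$ and arbitrary complex numbers $\alpha_{a,b}$,
\[
\sum_{q\le Q}\ \sideset{}{^*}\sum_{\psi\bmod q}\Bigl|\sum_{\substack{ab\le Z\\(a,b)=1}}\alpha_{a,b}\,\psi(a)\overline{\psi}(b)\Bigr|^2\ll_\varepsilon(QZ)^\varepsilon(Q^2+Z)\sum_{a,b}|\alpha_{a,b}|^2.
\]
Here $a,b$ are positive integers and $\psi$ runs over the primitive Dirichlet characters.
\end{theorem}

\begin{remark}
Young's main theorem is stated in dyadic ranges, with an additional average over the twists $(a/b)^{it}$. The form above follows by taking $t$ in a bounded range and applying Gallagher's lemma, at the cost of logarithms.
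\end{remark}

We shall deduce the following estimate, which expresses square-root cancellation in $P_f(\chi)$ on average.

\begin{proposition}\label{prop:moment}
For every $f\in\calF$,
\[
\sum_{N<p\le2N}\ \sum_{\substack{\chi\ne1\\ \chi(\eta_\Lambda)=1}}|P_f(\chi)|^4\ll N^\varepsilon.
\]
\end{proposition}

\subsection{A large sieve for ring class characters}

The nontrivial characters of $G_p$ span the functions of mean zero on $G_p$. The nontrivial characters of $\F_p^\times$ do the same on $\F_p^\times$. Both sets are the projective line with at most two points removed, and this lets us pass from one family to the other.

\begin{lemma}\label{lem:sieve}
Let $M\subset K$ be a fixed lattice, let $Y\ge2$, and let $(c_\xi)_{\xi\in M}$ be supported on $0<|\xi|\le Y$. Then
\[
\Bigl\|\sum_{\xi}c_\xi\chi(\xi)\Bigr\|_2\ll_M(NY)^\varepsilon(N+Y)\sum_{m\ge1}\Bigl(\sum_{\xi\in M\text{ primitive}}|c_{m\xi}|^2\Bigr)^{1/2}.
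\]
\end{lemma}

\begin{proof}
We have $\chi(m\xi)=\chi(\xi)$ if $p\nmid m$, and $\chi(m\xi)=0$ otherwise. By Minkowski's inequality, we may therefore assume that the coefficients are supported on primitive vectors. Write $\xi=a\omega_1+b\omega_2$ in a basis of $M$, so that $a,b\ll Y$. The four vectors with $ab=0$ make an acceptable contribution, since there are $O(N^2)$ pairs $(p,\chi)$. After splitting into quadrants, we may assume that $a,b>0$.

For $y\in\bbP^1(\F_p)$, let $S_p(y)$ be the sum of the $c_\xi$ with $a/b\equiv y\pmod p$. Let $\bar S_p$ be the mean of $S_p$ over $\F_p^\times$. Subtracting a constant does not change the Fourier coefficients at nontrivial characters. Parseval's identity on $G_p$ therefore gives
\[
\sum_{\chi\ne1}\Bigl|\sum_\xi c_\xi\chi(\xi)\Bigr|^2\le(p+1)\sum_{y\in\bbP^1(\F_p)}|S_p(y)-\bar S_p|^2.
\]
By Parseval's identity on $\F_p^\times$, the terms $y\ne0,\infty$ contribute
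\[
\frac{p+1}{p-1}\sum_{1\ne\psi\bmod p}\Bigl|\sum_\xi c_\xi\,\psi(a)\overline\psi(b)\Bigr|^2.
\]
Theorem~\ref{thm:young} bounds the sum of this over $p$ by $(NY)^\varepsilon(N^2+Y^2)\sum|c_\xi|^2$.

For the two remaining points, the Cauchy--Schwarz inequality gives
\[
p\bigl(|S_p(0)|^2+|S_p(\infty)|^2\bigr)\ll Y^2\sum_{p\mid ab}|c_\xi|^2,\qquad p|\bar S_p|^2\ll\frac{Y^2}{p}\sum_\xi|c_\xi|^2.
\]
Each $ab$ has $O(\log Y)$ prime divisors, so these terms are also acceptable.
\end{proof}

\subsection{Incomplete Eisenstein series}

\begin{proof}[Proof of Proposition~\ref{prop:moment} for incomplete Eisenstein series]
A primitive vector of $\Lambda_h$ is either primitive in $\Lambda$ or lies in $p\Lambda$. After scaling $\Lambda_h$ to covolume one, vectors of the second kind have length $\gg\sqrt p$. They do not contribute when $p$ is large. Hence
\[
P_f(\chi)=\frac{B(p)}{\#G_p},\qquad B(y)\coloneqq\sum_{\xi\in\Lambda\text{ primitive}}\chi(\xi)\,\Phi(\xi/\sqrt y),
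\]
with a fixed $\Phi\in C_c^\infty(\R^2)$. We separate the variable $p$ by using
\[
|B(p)|\le|B(N)|+\int_N^{2N}|B'(y)|\,\dd y.
\]
Both $B(N)$ and $NB'(y)$ have the form $A=\sum_\xi b_\xi\chi(\xi)$, where the $b_\xi$ are bounded, independent of $(p,\chi)$, and supported on $0<|\xi|\ll\sqrt N$. It suffices to show that $\|A\|_4^4\ll N^{4+\varepsilon}$.

Write $A^2=\sum c_\xi\chi(\xi)$, where $\xi$ runs over the lattice spanned by products of two elements of $\Lambda$, and $|\xi|\ll N$. A given $\xi$ has $O(N^\varepsilon)$ factorizations of the required size. This follows from the divisor bound for ideals, since a principal ideal has $O(\log N)$ generators of size $N^{O(1)}$. So $c_\xi\ll N^\varepsilon$, and Lemma~\ref{lem:sieve} gives
\[
\|A\|_4^2=\|A^2\|_2\ll N^{1+\varepsilon}\sum_{m\ll N}\frac Nm\ll N^{2+\varepsilon}.\qedhere
\]
\end{proof}

\subsection{Cusp forms}

Let $f$ be a cusp form in $\pi$, and let $\pi_K$ be the base change of $\pi$ to $K$. We use the bound $7/64$ towards the Ramanujan conjecture~\cite{KS}, although any bound below $1/2$ would do.

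Put $T\coloneqq\A_K^\times/K^\times\A_\Q^\times$, with its Haar probability measure. An id\`ele $\tau=(\tau_\infty,\tau_{\mathrm{fin}})$ sends a lattice $M\subset K$ to $\tau M\coloneqq\tau_\infty^{-1}(\tau_{\mathrm{fin}}M)\in X$, and this point depends only on the class of $\tau$ in $T$. Let $U$ be the image of $\R_{>0}^2\times\widehat\calO_\Lambda^\times$ in $T$. It is an open subgroup whose index is finite and independent of $p$.

Suppose that $\chi(\eta_\Lambda)=1$. Then $\tau\mapsto\chi(\tau_p\bmod p)$ is a well-defined character of $U$, and $P_f(\chi)$ is the mean of $f(\tau\Lambda_1)\chi(\tau)$ over $U$. Hence
\begin{equation}\label{eq:extension}
P_f(\chi)=\sum_{\Omega}\int_Tf(\tau\Lambda_1)\,\Omega(\tau)\,\dd\tau,
\end{equation}
where $\Omega$ runs over the $[T:U]$ extensions of $\chi$ to $T$. Each $\Omega$ has finite order. If $\chi\ne1$, its conductor is $p\calO$ times a divisor of $c\calO$.

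\begin{lemma}\label{lem:wald}
For $\chi\ne1$ and each $\Omega$ in \eqref{eq:extension},
\[
\Bigl|\int_Tf(\tau\Lambda_1)\,\Omega(\tau)\,\dd\tau\Bigr|^2\ll\frac{|L(\frac12,\pi_K\otimes\Omega)|}{p}.
\]
\end{lemma}

\begin{proof}
Embed $K^\times$ in $\mathrm{GL}_2(\Q)$ by means of a basis of $\calO$. The function $\tau\mapsto f(\tau\Lambda_1)$ is the restriction to $T$ of a right translate $\varphi=\otimes\varphi_v$ of $f$. At a prime $v$, the vector $\varphi_v$ is fixed by the stabilizer of $\Lambda_1\otimes\Z_v$. Only $\varphi_p$ depends on $p$.

Let $V$ consist of $\infty$ and the primes dividing $cp$. Waldspurger's formula~\cite{Wal}, in the form of~\cite[Section~6]{II}, reads
\[
\Bigl|\int_T\varphi\,\Omega\Bigr|^2=\frac{c_K\langle\varphi,\varphi\rangle\,\zeta^V(2)\,L^V(\frac12,\pi_K\otimes\Omega)}{L^V(1,\mathrm{Ad}\,\pi)\,L^V(1,(\frac\Delta\cdot))}\prod_{v\in V}\int_{K_v^\times/\Q_v^\times}\frac{\langle\pi_v(\tau)\varphi_v,\varphi_v\rangle}{\langle\varphi_v,\varphi_v\rangle}\,\Omega_v(\tau)\,\dd\tau.
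\]
Here $c_K$ depends only on $K$, and at a finite place the image of the local units has volume one. The omitted finite Euler factors are bounded above and below. For $v\ne p$, the matrix coefficient is a fixed integrable function, so the local integral is $O(1)$.

For $v=p$ we use the Bruhat--Tits tree. Let $o$ be the vertex of $\Lambda\otimes\Z_p$, and let $y$ be its neighbour $\Lambda_1\otimes\Z_p$. The matrix coefficient is $\omega(\operatorname{dist}(y,\tau y))$, where $\omega$ is the spherical function, so that $|\omega|\le1=\omega(0)$. The local units fix $o$ and permute the vertices $\Lambda_h\otimes\Z_p$ through $G_p$. Since $\chi\ne1$, they contribute $(1-\omega(2))/\#G_p$.

If $p$ is inert, there is no other contribution. If $p$ splits, the other cosets of the local units translate an apartment that contains $o$ but not $y$. On the coset translating it by $k\ne0$, the distance is constantly $|k|+2$. This coset contributes zero, because $\Omega_p$ is ramified. The local integral at $p$ is therefore $O(1/p)$.
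\end{proof}

\begin{lemma}\label{lem:second}
With $\Omega$ ranging over the extensions of $\chi$,
\[
\sum_{N<p\le2N}\ \sum_{\substack{\chi\ne1\\ \chi(\eta_\Lambda)=1}}\ \sum_\Omega|L(\tfrac12,\pi_K\otimes\Omega)|^2\ll N^{2+\varepsilon}.
\]
\end{lemma}

\begin{proof}
Write $L(s,\pi_K\otimes\Omega)=\sum_{\mathfrak a}\lambda(\mathfrak a)\Omega(\mathfrak a)\Nm\mathfrak a^{-s}$. This function is entire and self-dual. Its conductor is $\asymp p^4$, and its gamma factor lies in a finite set. The approximate functional equation~\cite[Theorem~5.3]{IK} and Mellin inversion give
\[
|L(\tfrac12,\pi_K\otimes\Omega)|\ll1+N^\varepsilon\int_{|t|\le N^\varepsilon}\Bigl|\sum_{\Nm\mathfrak a\le N^{2+\varepsilon}}\frac{\lambda(\mathfrak a)\Omega(\mathfrak a)}{\Nm\mathfrak a^{1/2+\varepsilon+it}}\Bigr|\,\dd t.
\]
Fix $t$. Since $\sum_{\mathfrak b\mid c^\infty}|\lambda(\mathfrak b)|\Nm\mathfrak b^{-1/2}$ converges, we may factor out the part of $\mathfrak a$ supported on $c$. It then suffices to treat sums over ideals prime to $c$, with any fixed cutoff at most $N^{2+\varepsilon}$.

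Split these ideals into narrow ray classes modulo $c$. In a given class we have $\mathfrak a=\xi\mathfrak r^{-1}$, where $\mathfrak r$ is a fixed integral ideal and $\xi\in\calO$ is totally positive with $\xi\equiv1\pmod c$. For each $\mathfrak a$ choose one such $\xi$ with $|\xi|\ll\Nm\mathfrak a^{1/2}$, independently of $p$ and $\Omega$. Since $\Omega$ is trivial on $K^\times$, we have $\Omega(\mathfrak a)=\overline{\Omega(\mathfrak r)}\,\overline{\chi(\xi)}$. Up to a factor of modulus one, the sum over the class is thus $\sum c_\xi\overline{\chi(\xi)}$. Its coefficients are independent of $(p,\Omega)$ and supported on $|\xi|\ll N^{1+\varepsilon}$.

To bound them, let $\rho$ be the completely multiplicative function for which $\rho(q)$ is the larger modulus of the Satake parameters of $\pi$ at the prime $q$. Then
\[
1\le\rho(q)\le q^{7/64},\qquad \rho(q)^2\le1+|\lambda_\pi(q)|^2.
\]
Rankin--Selberg theory gives $\sum_{q\le Z}|\lambda_\pi(q)|^2/q\ll\log\log Z$, and hence
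\begin{equation}\label{eq:rho}
\sum_{n\le Z}\frac{\rho(n)^2}{n}\ll Z^\varepsilon.
\end{equation}
Moreover, $\lambda(\mathfrak a)\ll\Nm\mathfrak a^\varepsilon\rho(\Nm\mathfrak a)$. For primitive $\xi\in\calO$ it follows that
\[
|c_{m\xi}|\ll N^\varepsilon\,\frac{\rho(m)^2}{m}\cdot\frac{\rho(\Nm\xi)}{(\Nm\xi)^{1/2}}.
\]
Each value of $\Nm\xi$ occurs $O(N^\varepsilon)$ times. Two applications of \eqref{eq:rho} now give
\[
\sum_{m\ge1}\Bigl(\sum_{\xi\text{ primitive}}|c_{m\xi}|^2\Bigr)^{1/2}\ll N^\varepsilon.
\]
By positivity we may drop the condition $\chi(\eta_\Lambda)=1$. Lemma~\ref{lem:sieve} then gives $\|\sum c_\xi\overline{\chi(\xi)}\|_2\ll N^{1+\varepsilon}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moment} for cusp forms]
By \eqref{eq:extension} and Lemma~\ref{lem:wald},
\[
|P_f(\chi)|^4\ll N^{-2}\sum_\Omega|L(\tfrac12,\pi_K\otimes\Omega)|^2.
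\]
Sum over $p$ and $\chi$, and apply Lemma~\ref{lem:second}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main2} and~\ref{thm:main1}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
For a lattice $\Lambda$ in a real quadratic field, a function $f\in\calF$ and a rational $\delta>0$, let $E(\Lambda,f,\delta)$ be the set of primes $p\nmid c$ such that
\[
\sum_{\chi\ne1,\ \chi(\eta_\Lambda)=1}|P_f(\chi)|^4>p^{-1+\delta}.
\]
By Proposition~\ref{prop:moment}, this set has $O(N^{1-\delta/2})$ elements in $(N,2N]$, so it has density zero. There are countably many triples $(\Lambda,f,\delta)$. A diagonal argument gives a set $E$ of density zero containing all but finitely many elements of each $E(\Lambda,f,\delta)$.

Let $C_p$ be as in the theorem. We may assume that $\delta$ is rational. We may also assume that $C_p=C_h$ with $\Lambda$ fixed, since finitely many $\Lambda$ suffice. The sum in Lemma~\ref{lem:expansion} then has $O(p^{1/3-\delta})$ terms. For $f\in\calF$ and large $p\notin E$, H\"older's inequality gives
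\[
|\mu_{C_p}(f)-P_f(1)|\ll\bigl(p^{1/3-\delta}\bigr)^{3/4}\bigl(p^{-1+\delta}\bigr)^{1/4}=p^{-\delta/2}.
\]
Thus $\mu_{C_p}(f)\to m_X(f)$. By Lemma~\ref{lem:test} this holds for all $f\in C_0(X)$. Since $m_X$ is a probability measure, the convergence is weak.
\end{proof}

Let $\eta\coloneqq\eta_\calO$. For $p\nmid\Delta$, let $t_K(p)$ be the order of $\eta$ in $G_p$. We define
\begin{equation}\label{eq:SK}
S_K\coloneqq\{p\notin E:\ p\nmid\Delta,\ t_K(p)\ge p^{0.667}\}.
\end{equation}
The following result is proved in Appendix~\ref{sec:app}.

\begin{proposition}\label{prop:shifted}
For large $N$, there are $\gg_\Delta N/\log N$ primes $p\le N$ such that $p\equiv1\pmod\Delta$ and $p-1$ has a prime factor greater than $N^{0.667}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
We first show that $S_K$ has positive lower density, by a standard argument of Erd\H{o}s; see~\cite{EM}. Let $p$ be as in Proposition~\ref{prop:shifted}, with large prime factor $q\mid p-1$. Then $p$ splits in $K$ and $\#G_p=p-1$. So either $q\mid t_K(p)$ or $t_K(p)\le N^{0.333}$.

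If $t_K(p)=t$, then $p$ divides the norm of $\eta^t-\eta'^{\,t}$, which is a nonzero integer of size $e^{O(t)}$. The second alternative therefore occurs for only $O(N^{0.666})$ primes. The remaining primes lie in $S_K\cup E$, and $E$ has density zero.

Now let $x\in K\setminus\Q$ have discriminant $d$, and put $\Lambda=\Z+\Z x$. The unit $\eta_\Lambda$ is a fixed power of $\eta$. For large $p\in S_K$, the geodesic $C_{px}$ thus has discriminant $p^2d$ and length $\gg_xp^{0.667}$. Since $0.667>2/3$, Theorem~\ref{thm:main2} gives $\mu_{C_{px}}\to m_X$. Lemma~\ref{lem:section} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first limit is part of Lemma~\ref{lem:section}. For the second we use the description of $\val$ given by Matsusaka~\cite[Sections~2 and~3]{Mat}, which rests on a decomposition formula of Bengoechea--Imamo\={g}lu~\cite{BI}. It provides continuous functions $r>0$ and $\Phi_j$ on $\Sigma$ such that $|\Phi_j|\ll r$ and
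\[
\ell(x)=\sum_{\omega\in O}r(\omega),\quad\val(x)=\frac1{\ell(x)}\sum_{\omega\in O}\Phi_j(\omega),\quad\int r\,\dd m_\Sigma=\bar r,\quad\int\Phi_j\,\dd m_\Sigma=720\,\bar r.
\]
Here $O$ is $O_x$ or its image under $e\mapsto e+1$, according to the orientation convention. This choice is immaterial, as $m_\Sigma$ is invariant under that map.

Let $\nu_p$ be the counting measure on the orbit $O$ of $px$, divided by $\ell(px)$. By \eqref{eq:cylinder}, $\nu_p\to m_\Sigma/\bar r$ weakly on $\Sigma$. The integral of $r$ equals one for every $\nu_p$ and for the limit, so $r$ is uniformly integrable. The same is then true of $\Phi_j$, and $\val(px)=\nu_p(\Phi_j)\to720$.
\end{proof}

\section{Density in all but finitely many fields}\label{sec:density}

By the definition \eqref{eq:SK}, it remains to study the index $i_K(p)\coloneqq\#G_p/t_K(p)$. We use Matthews' method~\cite{Mtw} for finitely generated groups. Agrawal and Pollack~\cite{AP} have related results for integer bases.

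Let $K_1,\ldots,K_r$ be distinct real quadratic fields, with units $\eta_1,\ldots,\eta_r$ and indices $i_1(p),\ldots,i_r(p)$. The units are multiplicatively independent, because the Galois group of the compositum acts on them through distinct characters. Fix an integer $s\ge2$.

\begin{lemma}\label{lem:index}
For all but $o(N/\log N)$ primes $p\le N$, at most $2s^2$ of the indices $i_j(p)$ have a prime factor greater than $N^{1/s}$.
\end{lemma}

\begin{proof}
Discard the ramified primes, and choose a prime $\mathfrak P$ of the compositum above $p$. The map $\xi\mapsto\xi/\xi'\bmod\mathfrak P$ identifies the group $G_p$ of $K_j$ with the subgroup of $\F_{p^2}^\times$ of order $p-1$ or $p+1$. It sends $\eta_j$ to $\eta_j^2$.

Suppose that a prime $q>N^{1/s}$ divides $s$ of the indices. Since $q$ is odd, it divides only one of $p\pm1$. The corresponding $s$ elements $\eta_j^2$ thus lie in a single group of order at most $2N^{1-1/s}$. By the pigeonhole principle,
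\[
\prod_j\eta_j^{2e_j}\equiv1\pmod{\mathfrak P},\qquad 0<\max_j|e_j|\le B\coloneqq(2N^{1-1/s})^{1/s},
\]
where the product is over these $s$ indices. The norm of $\prod_j\eta_j^{2e_j}-1$ is a nonzero integer of size $e^{O(B)}$. So this happens for at most $O(B^{s+1})=O(N^{1-1/s^2})$ primes $p$.

For every other $p$, each prime $q>N^{1/s}$ divides fewer than $s$ indices. At most $2s$ such primes divide $p^2-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Let $b(p)$ be the largest divisor of $p^2-1$ with no prime factor above $N^{1/s}$. Write $\pi(N;m,a)$ for the number of primes $p\le N$ with $p\equiv a\pmod m$. Then, for large $N$,
\[
\sum_{p\le N}\log b(p)=\sum_{q\le N^{1/s}}\sum_{k\ge1}\bigl(\pi(N;q^k,1)+\pi(N;q^k,-1)\bigr)\log q\ll\frac Ns,
\]
with an absolute implied constant. Here we used the Brun--Titchmarsh inequality for $q^k\le N^{1/2}$ and the trivial bound for larger $q^k$. Hence $b(p)>N^{1/4}$ for a proportion $O(1/s)$ of the primes $p\le N$.

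An index with no prime factor above $N^{1/s}$ divides $b(p)$. Let $\beta_j(N)$ be the proportion of primes $p\le N$ with $i_j(p)>N^{1/4}$. Lemma~\ref{lem:index} gives
\[
\frac1r\sum_{j=1}^r\beta_j(N)\le O(1/s)+\frac{2s^2}{r}+o(1).
\]
Choose $s$ and then $r$, depending only on $\kappa$, so that the right-hand side is less than $\kappa$ for large $N$. Then some $j$ satisfies $\beta_j(N)<\kappa$ for infinitely many $N$.

If $N^{0.99}<p\le N$ and $i_j(p)\le N^{1/4}$, then $t_{K_j}(p)\ge p^{0.667}$ once $N$ is large. Therefore $S_{K_j}$ has upper density at least $1-\kappa$. The $r$ fields were arbitrary, so fewer than $r$ fields fail to have this property.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:shifted}}\label{sec:app}

The theorems of Fouvry and Baker--Harman on the largest prime factor of $p-1$ are deduced, by Chebyshev's method, from a sieve bound valid for almost all moduli. We apply the same bound to the moduli $\Delta q$.

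\begin{theorem}[Fouvry~\cite{Fou}, Baker--Harman~\cite{BH}]\label{thm:BT}
There is a bounded, piecewise continuous function $C(\theta)$ on $(1/2,0.668]$ with
\[
\int_{1/2}^{0.668}C(\theta)\,\dd\theta<\frac12
\]
that has the following property. Let $A,\varepsilon>0$, let $N$ be large, and let $Q=N^\theta$ with $1/2+\varepsilon\le\theta\le0.668$. Then
\[
\pi(N;m,1)\le(C(\theta)+\varepsilon)\frac{N}{\varphi(m)\log N}
\]
for all $m\in[Q,2Q]$, with $O_{A,\varepsilon}(Q(\log N)^{-A})$ exceptions.
\end{theorem}

In~\cite{BH} the integral stays below $1/2$ up to $0.676$.

\begin{proof}[Proof of Proposition~\ref{prop:shifted}]
Put $W\coloneqq N/\varphi(\Delta)$. The prime number theorem for progressions gives
\[
\sum_{\substack{p\le N\\ p\equiv1\ (\Delta)}}\log(p-1)=(1+o(1))W.
\]
Expand $\log(p-1)$ over the prime powers dividing $p-1$. Higher prime powers and primes dividing $\Delta$ contribute $o(N)$. This follows from the Brun--Titchmarsh inequality for prime powers up to $N^{1/2}$, and from the trivial bound for larger ones. Hence
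\begin{equation}\label{eq:cheb}
\sum_{q\nmid\Delta}\pi(N;\Delta q,1)\log q=(1+o(1))W,
\end{equation}
where $q$ runs over primes.

We divide the range $q\le N^{0.667}$ into three parts.
\begin{itemize}
\item The primes $q\le N^{1/2-\varepsilon}$ contribute $(1/2-\varepsilon+o(1))W$, by the Bombieri--Vinogradov theorem.
\item The primes $N^{1/2-\varepsilon}<q\le N^{1/2+\varepsilon}$ contribute $O(\varepsilon W)$, by the Brun--Titchmarsh inequality.
\item For $N^{1/2+\varepsilon}<q\le N^{0.667}$, apply Theorem~\ref{thm:BT} to $m=\Delta q$ in dyadic ranges, with $A=3$. The exceptional moduli contribute $o(N)$, by the Brun--Titchmarsh inequality. By the prime number theorem, the others contribute at most $(\int_{1/2}^{0.668}C(\theta)\,\dd\theta+O(\varepsilon)+o(1))W$.
\end{itemize}
For small $\varepsilon$, the total is at most $(1-c_0)W$ with a constant $c_0>0$. By \eqref{eq:cheb},
\[
\sum_{q>N^{0.667}}\pi(N;\Delta q,1)\log q\gg W.
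\]
Each prime $p\le N$ is counted here at most once, and with weight at most $\log N$. This proves the proposition.
\end{proof}

\end{document}
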